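\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Hol}{\mathrm{Hol}_{surj}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\begin{document}
\begin{center}
{\Large \bf Rigidity of surjective holomorphic maps}

\medskip
{\Large \bf to uniruled and singular targets}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Let $f:X\to Y$ be a surjective holomorphic map between normal compact complex varieties, and let $\Hol(X,Y)$ be the complex space of all such maps. Write $V(f)$ for the space of holomorphic sections of $f^*T(Y)$ over $f^{-1}(Y_{reg})$. It contains the Zariski tangent space of $\Hol(X,Y)$ at $f$, with equality when $Y$ is nonsingular. A finite cover $g:Z\to Y$ by a normal variety is {\it quasi-\'etale} if it is unramified in codimension one. For nonsingular $Y$ this means \'etale.

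We call $Y$ a {\it rigid target} if every $f$ as above factors as $f=g\circ h$, with $h:X\to Z$ surjective and $g:Z\to Y$ quasi-\'etale, so that the natural injection
$$H^0(Z,T(Z))\longrightarrow V(f)$$
is an isomorphism. In that case $\Hol(X,Y)$ is nonsingular, and the maps near $f$ are $g\circ a\circ h$ with $a\in\Aut^0(Z)$. Hwang [H1] proved that compact K\"ahler manifolds with $c_1=0$ are rigid targets. His theorem was extended in [HKP] and [HP] as follows.

\medskip
{\bf Theorem 0 (Hwang-Kebekus-Peternell, Hwang-Peternell)} {\it Non-uniruled projective manifolds, and compact K\"ahler manifolds of non-negative Kodaira dimension, are rigid targets.}

\medskip
The paper [HKP] also describes the Zariski tangent space in this way for non-uniruled normal projective varieties. Less is known for uniruled targets. By [H2], a Fano manifold of Picard number 1, other than projective space, is a rigid target if its variety of minimal rational tangents is non-linear or finite. For any projective $Y$, Kebekus and Peternell [KP] describe the normalization of the reduced space of maps in terms of deformations over the rational quotient. They do not determine its complex structure or when $Y$ is a rigid target.

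We give an optimal criterion for rigidity in terms of the fibres of the rational quotient. By a {\it fibration} $q:Y\dashrightarrow Q$ we mean a meromorphic map to a compact K\"ahler manifold which restricts to a proper surjective holomorphic map $Y^o\to Q^o$, with connected fibres, between dense Zariski open subsets. We call $q$ {\it admissible} if

(a) $Q$ is not uniruled, or

(b) $q$ is holomorphic and $Q$ is a rigid target.

\noindent Every compact K\"ahler manifold has a fibration of type (a) with rationally connected general fibre, namely its rational quotient ([C], [GHS]). This fibre is projective and simply connected. It is a point exactly when $Y$ is not uniruled.

\medskip
{\bf Theorem 1} {\it Let $Y$ be a compact K\"ahler manifold with an admissible fibration, such as its rational quotient, whose general fibre $F$ is rationally connected and is a rigid target.

(1) The space $\Hol(X,Y)$ is nonsingular for every normal compact variety $X$.

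(2) If $\Aut(F)$ has no algebraic subgroup isomorphic to $\Ga$, then $Y$ is a rigid target.

\noindent Conversely, let $F$ be any rationally connected projective manifold.

(3) If $F$ is not a rigid target, or if $\Aut(F)$ contains $\Ga$, then some projective manifold whose rational quotient has general fibre $F$ is not a rigid target.}

\medskip
Thus the compact K\"ahler manifolds whose rational quotient has general fibre $F$ are all rigid targets if and only if $F$ is one and has no $\Ga$-action. Theorem 0 falls under the case where $F$ is a point. Nothing is assumed about the singular fibres, and case (b) allows the theorem to be iterated. Combining it with [H2] gives the following.

\medskip
{\bf Corollary 1} {\it Let $Y$ be a compact K\"ahler manifold. Suppose that the general fibre $F$ of its rational quotient is a Fano manifold of Picard number 1, other than projective space, with non-linear or finite variety of minimal rational tangents. Then surjective maps to $Y$ have unobstructed deformations. If moreover $\Aut(F)$ is finite, then $Y$ is a rigid target.}

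\medskip
For instance, $Y$ is a rigid target when $F$ is a hypersurface of degree $d$ in $\PP^{k+1}$ with $3\le d\le k$. When $F$ is a quadric of dimension at least 3, deformations are unobstructed, although $Y$ need not be a rigid target.

The first step towards Theorem 1 requires no condition on the fibres, and $Y$ may be singular and non-K\"ahler. A section $\sigma\in V(f)$ is {\it vertical} if $dq(\sigma)=0$.

\medskip
{\bf Theorem 2} {\it Let $Y$ be a normal compact variety with an admissible fibration $q$. Every surjective $f:X\to Y$ factors through a quasi-\'etale cover $Z\to Y$ such that
$$V(f)=H^0(Z,T(Z))\oplus V',$$
where $V'$ consists of vertical sections.}

\medskip
For the rational quotient of a projective manifold, this is the infinitesimal counterpart of the main result of [KP]. Taking $q$ bimeromorphic extends the theorem of [HKP] to Fujiki's class, with arbitrary normal singularities and with a uniform bound on the cover.

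\medskip
{\bf Corollary 2} {\it Let $Y$ be a normal compact variety of dimension $n$ which is bimeromorphic to a non-uniruled compact K\"ahler manifold. Then $Y$ is a rigid target, and each connected component of $\Hol(X,Y)$ is a complex torus. The cover $Z\to Y$ can be chosen of degree at most the largest order of a finite subgroup of $GL(2n,\mathbb{Z})$.}

\medskip
For K\"ahler manifolds, the rigidity in Corollary 2 would also follow from [HP] and the non-negativity of the Kodaira dimension in the non-uniruled case. A proof of the latter has recently been announced (see the account in [S]); we do not use it.

Our last theorem treats pairs and singular Calabi-Yau varieties, which may be rationally connected. Let $Y$ be a normal compact K\"ahler variety, and let
$$\Delta=\sum_i(1-1/m_i)D_i,\qquad m_i\in\{2,3,\dots,\infty\},$$
where the $D_i$ are distinct prime divisors. Define $V(f,\Delta)\subset V(f)$ by requiring
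$$|dz(\sigma)|=O(|z\circ f|^{1-1/m_i})$$
over a neighbourhood of a general point of each $D_i=\{z=0\}$. For $m_i=\infty$ this says that $f^*D_i$ stays fixed to first order. For finite $m_i$ it is the tangency condition for orbifold maps. On a projective log resolution $M\to Y$, let $\Delta_M$ be the strict transform of $\Delta$ plus the reduced exceptional divisor.

\medskip
{\bf Theorem 3} {\it Suppose that $K_M+\Delta_M$ is pseudo-effective. Then every surjective $f:X\to Y$ factors through a finite normal cover $g:Z\to Y$ with the following properties.

(1) In codimension one, $g$ is ramified only over those $D_i$ with $m_i<\infty$, and its ramification indices over such a $D_i$ divide $m_i$.

(2) $V(f,\Delta)$ is the space of holomorphic vector fields on $Z$ tangent to the support of the divisor $\Delta_Z$ defined by $K_Z+\Delta_Z=g^*(K_Y+\Delta)$.}

\medskip
The hypothesis holds whenever $(Y,\Delta)$ is log canonical and $K_Y+\Delta$ is pseudo-effective. In particular we have the following.

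\medskip
{\bf Corollary 3} {\it A compact K\"ahler variety with log canonical singularities and pseudo-effective, for example numerically trivial, canonical class is a rigid target.}

\medskip
This covers uniruled varieties such as the rational surface $(\mathbb{C}/\mathbb{Z}[i])^2/\langle i\rangle$. Neither the K\"ahler condition nor log canonicity can be dropped. Let $C$ be a hyperelliptic curve of genus 3 and $L$ its degree two pencil, so that $L^2=K_C$. Take $s\in H^0(C,L^2)$ with simple zeros, and let $C'\to C$ be the double cover on which $\sqrt s$ is defined.

First let $s_1,s_2$ be a basis of $H^0(C,L)$. The sections $(as_1+bs_2,\ \bar as_2-\bar bs_1)$ with $a,b\in\mathbb{Z}[i]$ form a lattice in every fibre of $L\oplus L$. The quotient $Y$ is one of the threefolds of Blanchard, Calabi and Sommese [So]. It has trivial canonical bundle and no rational curves. Fibrewise translation by $(\sqrt s,0)$ is an infinitesimal deformation of the ramified double cover $Y\times_CC'\to Y$. It changes sign under the involution, so $Y$ is not a rigid target.

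Next let $Y$ be the normal projective cone whose nonsingular locus is the total space of $L$. Then $K_Y$ is ample, and translation by $\sqrt s$ shows in the same way that $Y$ is not a rigid target.

The cover $Z$ is constructed in the spirit of [H1], and differences of branches of a section are used as in [H2]. The use of generic semipositivity goes back to [HKP]. In Theorems 1 and 2 we rely on its K\"ahler form, due to Ou and Cao-P\u aun. The proof of Theorem 3 is independent of their work. We do not classify the rationally connected manifolds that are rigid targets, and when $F$ is not a rigid target we obtain only Theorem 2 and Theorem 1 (3).

\section{Proof of Theorem 2}

The following notation is used in all the proofs. Given $f$, let $\hat X\to Y$ be the finite part of its Stein factorization. Let $p:W\to Y$ be its normal Galois closure, with group $G$ of order $N$, and write $\hat X=W/H$. We regard $\sigma\in V(p)$ as a map to $T(Y_{reg})$, so that $G$ acts on $V(p)$ by $\sigma\mapsto\sigma\circ\gamma$. Then $V(f)=V(p)^H$. For a subgroup $K\supset H$, the map $f$ factors through $g:W/K\to Y$, and $V(g)=V(p)^K$.

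An element $\gamma\in G$ is a {\it reflection} if it fixes a prime divisor $R\subset W$ pointwise. At a general point of $R$ there are coordinates in which $p$ is
$$(x,z_2,\dots,z_n)\longmapsto(z_1,z_2,\dots,z_n),\qquad z_1=x^e.$$
The pointwise stabilizer $I_R$ of $R$ is cyclic of order $e$ and acts by multiplying $x$ by roots of unity. The ramification index of $W/K\to Y$ along the image of $R$ is $[I_R:I_R\cap K]$. Hence $g:W/K\to Y$ is quasi-\'etale exactly when $K$ contains all reflections. In that case $V(g)$ is the space of vector fields on $W/K$, because vector fields on a normal variety extend across subsets of codimension two.

\medskip
{\bf Lemma 1} {\it $Y$ is a rigid target if and only if, for every Galois cover $p:W\to Y$, all reflections act trivially on $V(p)$.}

\medskip
{\it Proof}. If reflections act trivially, take $Z=W/K$, where $K$ is the pointwise stabilizer of $V(f)$. Conversely, apply the definition to $f=p$. The resulting cover is $W/K$ for a subgroup $K$ containing all reflections, and $V(p)=V(p)^K$. $\Box$

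\medskip
For $\gamma\in I_R$ and $\sigma\in V(p)$, the section $w=\sigma-\sigma\circ\gamma$ satisfies
$$(\dagger)\qquad w|_R=0,\qquad \sum_{k=0}^{e-1}w\circ\gamma^k=0.$$
For any $w\in V(p)$, the symmetric product $\prod_{\delta\in G}w\circ\delta$ descends to a section $\mathrm{Nm}(w)$ of $S^NT(Y_{reg})$, which is non-zero if $w\ne0$. This tensor is meromorphic on every resolution of $Y$. Indeed, its values on differentials of local holomorphic functions of $Y$ are holomorphic on $Y$ by normality.

We need the following theorem. For projective manifolds it is in [BDPP] and [CP2].

\medskip
{\bf Theorem ([O, Theorem 1.1], [CaP, Theorem 1.4])} {\it Let $Q$ be a non-uniruled compact K\"ahler manifold. Then $K_Q$ is pseudo-effective, and so is the determinant of every torsion-free quotient of $(\Omega^1_Q)^{\otimes N}$, for $N\ge1$.}

\medskip
{\bf Lemma 2} {\it Let $q:Y\dashrightarrow Q$ be admissible. Then $dq(\sigma\circ\gamma)=dq(\sigma)$ for every $\sigma\in V(p)$ and every reflection $\gamma$.}

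\medskip
{\it Proof}. Let $R$ be a prime divisor fixed by $\gamma$. In case (b), $dq(\sigma)$ extends by normality to an element of $V(q\circ p)$. Hence $q\circ p$ has a lift $h'$ to an \'etale cover of $Q$, and $dq(\sigma)$ is the pull-back by $h'$ of a vector field on that cover. The lifts $h'$ and $h'\circ\gamma$ agree on $R$, so they are equal. This proves the lemma in case (b).

In case (a), we may replace $Q$ by a K\"ahler modification. By Hironaka's flattening theorem [Hi], we can then assume that the graph of $q$ has equidimensional fibres over $Q$. Since $Y$ is normal, this graph is isomorphic to $Y$ over an open set $Y_1\subset Y_{reg}$ whose complement is analytic of codimension at least two. On $Y_1$ the map $q$ is holomorphic, and inverse images of analytic sets of codimension at least two have codimension at least two.

Put $w=\sigma-\sigma\circ\gamma$, and suppose $dq(w)\neq0$. The image $u$ of $\mathrm{Nm}(w)$ under $dq$ is the product of the sections $dq(w)\circ\delta$. It is therefore a non-zero section of $q^*S^NT(Q)$ on $Y_1$, and it vanishes along $p(R)\cap Y_1$. By normality it extends to $Y^o$. As $Y^o\to Q^o$ is proper with connected fibres, $u=q^*u_0$ for a holomorphic tensor $u_0$ on $Q^o$. Moreover $u$ is meromorphic on a resolution of the graph of $q$. Remmert's proper mapping theorem, applied to the graph of $u$, shows that $u_0$ is meromorphic on $Q$.

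Let $L$ be the line bundle of the divisor of $u_0$, with its canonical meromorphic section $s$. Then $u_0=s\otimes u'$, where $u'$ is a holomorphic section of $S^NT(Q)\otimes L^{-1}$ with no zeros in codimension one. Contraction with $u'$ gives a map $(\Omega^1_Q)^{\otimes N}\to L^{-1}$ which is onto outside codimension two. By the theorem above, $L^{-1}$ is pseudo-effective. So $L$ has a singular metric in which the logarithm of the norm of a local frame is plurisubharmonic.

The section $q^*u'$ has no zeros in codimension one on $Y_1$. Consequently $q^*s$ is holomorphic on $Y_1$ and vanishes along $p(R)\cap Y_1$. The function $\log\|q^*s\|$ is thus plurisubharmonic on $Y_1$, is not identically $-\infty$, and equals $-\infty$ on $p(R)\cap Y_1$. By [GR] it extends to a plurisubharmonic function on the normal variety $Y$. It must be constant because $Y$ is compact, a contradiction. $\Box$

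\medskip
We now prove Theorem 2. Put
$$K_1=\{\delta\in G:\ dq(\sigma)\circ\delta=dq(\sigma)\mbox{ for all }\sigma\in V(f)\}.$$
This subgroup contains $H$, and by Lemma 2 it contains all reflections. So $f$ factors through the quasi-\'etale cover $Z=W/K_1$. Averaging over $K_1$ is a projection of $V(f)$ onto $V(p)^{K_1}=H^0(Z,T(Z))$ which does not change $dq(\sigma)$. Its kernel $V'$ therefore consists of vertical sections. $\Box$

\medskip
We recall the structure of automorphism groups ([F, Theorem 5.5], [L]). If $M$ is a compact manifold bimeromorphic to a K\"ahler manifold, then $\Aut^0(M)$ is an extension of a complex torus by a connected linear algebraic group $L(M)$. The action of $L(M)$ extends meromorphically to a compactification of $L(M)$. Every vector field with a zero lies in the Lie algebra of $L(M)$, and $L(M)$ is trivial if $M$ is not uniruled. We apply this to normal varieties through a functorial resolution [W], which has the same $\Aut^0$.

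\medskip
{\it Proof of Corollary 2}. Since $q$ is bimeromorphic, vertical sections vanish. So $Y$ is a rigid target, and the group $K_1$ above is the pointwise stabilizer of $V(f)$. The variety $Z$ is non-uniruled and bimeromorphic to a K\"ahler manifold, so $A=\Aut^0(Z)$ is a complex torus. The map $a\mapsto g\circ a\circ h$ is an immersion of $A$ into the component of $f$, which is a manifold of dimension $\dim A$. Its image is open and compact. The component is therefore the quotient of $A$ by the finite group $A\cap\Aut(Z/Y)$.

Let $K_0$ be the largest normal subgroup of $G$ contained in $K_1$. It contains all reflections, so $\tilde Z=W/K_0$ is quasi-\'etale over $Y$. The torus $\tilde A=\Aut^0(\tilde Z)$ has dimension at most $n$, since it acts with finite stabilizers. The group $G/K_0$ acts on $\tilde A$ by conjugation. This action is faithful, because the Lie algebra of $\tilde A$ contains $V(f)$. Thus $G/K_0$ embeds in $GL(2\dim\tilde A,\mathbb{Z})$, and $\deg g\le|G/K_0|$. $\Box$

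\section{Proof of Theorem 1}

In Lemmas 3 and 4, $Y$ and $q$ are as in the first part of Theorem 1.

\medskip
{\bf Lemma 3} {\it If a prime divisor $R\subset W$ dominates $Q$, then $I_R$ acts trivially on $V(p)$.}

\medskip
{\it Proof}. Let $\gamma\in I_R$ and $w=\sigma-\sigma\circ\gamma$. By Lemma 2, $w$ is vertical. For a general fibre $F$, each connected component $F'$ of $p^{-1}(F)$ is a normal Galois cover of $F$. The divisor $R$ maps onto the base of the Stein factorization of $p^{-1}(Y^o)\to Q^o$, so it meets $F'$ in a divisor. Hence $\gamma$ preserves $F'$ and acts on it as a reflection.

Since $w$ is vertical, $w|_{F'}$ belongs to $V(p|_{F'})$. Lemma 1, applied to $F$, gives $w\circ\gamma=w$ on $F'$. By $(\dagger)$, $w$ vanishes on $F'$. As $F$ is general, $w=0$. $\Box$

\medskip
{\bf Lemma 4} {\it Let $g:Z\to Y$ be a finite normal cover such that no component of its branch divisor dominates $Q$, and let $w\in V(g)$ be vertical. If $\{z_1=0\}$ is such a component near a general point, then $dz_1(w)/z_1$ is holomorphic on the inverse image of a neighbourhood of that point. Moreover, $w$ is induced by a holomorphic vector field on $Z$.}

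\medskip
{\it Proof}. The map $q$ is holomorphic at a general point of the component. Choose a non-zero local holomorphic function $t$ on $Q$ which vanishes on the image of the component. After moving the point, we have $t\circ q=z_1^m\phi$ with $m\ge1$ and $\phi$ a unit. The equation $d(t\circ q)(w)=0$ gives
$$dz_1(w)=-\frac{z_1}{m}\,\frac{d\phi(w)}{\phi},$$
which is the first assertion. If $z_1=x^e$ on $Z$, then $dx(w)=x\,dz_1(w)/(ez_1)$ is holomorphic. So $w$ is a vector field on $Z$ outside codimension two, and hence on all of $Z$. $\Box$

\medskip
{\bf Lemma 5} {\it Let $w$ be a holomorphic vector field on a normal compact K\"ahler variety $W$. Suppose that $w$ vanishes at a nonsingular point $w_o$ and has nilpotent linear part there. Then every integral curve $\mathbb{C}\to W$ of $w$ extends holomorphically to $\PP^1$.}

\medskip
{\it Proof}. We may pass to a functorial resolution. The stabilizer $S$ of $w_o$ in $L(W)$ is an algebraic subgroup whose Lie algebra contains $w$. Its representation on $T_{w_o}(W)$ is algebraic, since the action is meromorphic. Hence the semisimple part $w_s$ of $w$ has zero linear part at $w_o$. But $w_s$ is tangent to an algebraic torus in $S$, and the action of such a torus can be linearized at $w_o$. So $w_s=0$. Thus $w$ is zero or generates an algebraic subgroup $\Ga\subset L(W)$, and the orbit maps of this subgroup extend to $\PP^1$. $\Box$

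\medskip
Let $G_0$ be the kernel of the action of $G$ on $V(p)$. By Lemma 3, no component of the branch divisor of $W/G_0\to Y$ dominates $Q$.

\medskip
{\it Proof of (1)}. Put $Z_1=W/K_1$, with $K_1$ as in Section 2, and $Z_2=W/HG_0$. Since $HG_0\subset K_1$, the map $f$ factors as
$$X\stackrel{h}{\longrightarrow}Z_2\stackrel{k}{\longrightarrow}Z_1\stackrel{g}{\longrightarrow}Y,$$
and $V(f)=V(g\circ k)$. Theorem 2 and Lemma 4, the latter applied to $Z_2$, give
$$V(f)=H^0(Z_1,T(Z_1))+H^0(Z_2,T(Z_2)).$$
So the differential at the identity of
$$\Aut^0(Z_1)\times\Aut^0(Z_2)\longrightarrow\Hol(X,Y),\qquad(a,b)\longmapsto g\circ a\circ k\circ b\circ h,$$
maps onto the Zariski tangent space at $f$. Embed the germ of $\Hol(X,Y)$ at $f$ in this tangent space. The displayed map is then a submersion to the ambient space, so the ideal of the germ is zero. $\Box$

\medskip
{\it Proof of (2)}. Suppose $Y$ is not a rigid target. By Lemma 1 there are a Galois cover $p:W\to Y$, a reflection $\gamma\in I_R$ and $\sigma\in V(p)$ with $w=\sigma-\sigma\circ\gamma\ne0$. Replace $W$ by $W/G_0$. By Lemmas 2 and 4, $w$ is a vertical holomorphic vector field on $W$. At a general point of $R$ it has the form
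$$w=a\,x\frac{\partial}{\partial x}+\sum_{j\ge2}b_j\frac{\partial}{\partial z_j},\qquad a=\frac{dz_1(w)}{ez_1},\quad b_j=dz_j(w),$$
with $a$ and $b_j$ holomorphic. By $(\dagger)$ we have $b_j|_R=0$ and $\sum_k a\circ\gamma^k=0$. The second equation gives $a|_R=0$. Thus $w$ vanishes along $R$, and its linear part at such a point is $x\sum_{j\geq 2} c_j\,\partial/\partial z_j$, which is nilpotent. As $W$ is finite over $Y$, it is K\"ahler, and Lemma 5 applies.

Let $F$ be a general fibre and $F'$ a component of $p^{-1}(F)$. Since $F$ is a simply connected rigid target, $w|_{F'}$ is the pull-back of a non-zero vector field $v$ on $F$. The integral curves of $v$ are images of those of $w$, so they extend to $\PP^1$.

Embed $F$ in $\PP(E)$ by a complete linear system. As $H^1(F,\OO)=0$, the field $v$ is induced by an endomorphism $A$ of $E$. A general point $y\in F$ has a non-zero component in each generalized eigenspace of $A$. The curve $t\mapsto\exp(tA)y$ in $\PP(E)$ is given by rational functions of $t$, so $A$ has only one eigenvalue. Hence $v$ generates a subgroup $\Ga\subset\Aut(F)$, contrary to the hypothesis. $\Box$

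\medskip
{\it Proof of (3)}. Let $C$ be an elliptic curve with origin $P$. If $F$ is not a rigid target, then neither is $F\times C$, by Lemma 1.

Suppose instead that $\Ga$ acts non-trivially on $F$, with generator $v$. Choose an equivariant embedding $F\subset\PP(E)$ in the space of lines of a representation $E$. Then $v$ is induced by a nilpotent endomorphism $A$. A Jordan basis gives a grading $E=\bigoplus E_j$ with $A(E_j)\subset E_{j+1}$. Put
$$\mathcal{E}=\bigoplus_j E_j\otimes\OO_C(jP).$$
For each local section $\phi$ of $\OO_C(P)$, the endomorphism $\phi A$ of $\mathcal E$ is holomorphic. So the line bundle $\OO_C(P)$, viewed as a smooth group scheme over $C$, acts on $\PP(\mathcal E)$ by $\exp(\phi A)$.

This action preserves the closure of $F\times(C\setminus P)$. It lifts to a functorial resolution $Y$ of that closure, because such a resolution commutes with smooth morphisms [W]. The projection $Y\to C$ is the rational quotient of $Y$, and it has general fibre $F$. For each local section $\phi$ of $\OO_C(P)$, the field $\phi v$ is holomorphic on the corresponding open subset of $Y$.

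Let $\wp$ be the Weierstrass function and $c$ a general constant. Let $C'\to C$ be the double cover defined by $\sqrt{\wp-c}$, which is branched at the two zeros of $\wp-c$. Then $\sqrt{\wp-c}\,v$ is an element of $V(p)$ for $p:Y\times_CC'\to Y$. The covering involution is a reflection and changes the sign of this element. By Lemma 1, $Y$ is not a rigid target. $\Box$

\section{Proof of Theorem 3}

Let $P=\{z_1=0\}$ be a prime divisor, with coefficient $a\in[0,1]$ in $\Delta$. Near a general point of $P$, write a non-zero meromorphic symmetric tensor $U$ as a polynomial in
$$z_1^a\frac{\partial}{\partial z_1},\ \frac{\partial}{\partial z_2},\ \dots,\ \frac{\partial}{\partial z_n}.$$
Let $\nu_P(U)\in\mathbb{Q}$ be the least order of its coefficients, where $z_1$ has order 1. This number is independent of the coordinates and additive on products. For a divisor $R\subset W$ over $P$, define $\nu_R$ on $V(p)$ in the same way. Then $\sigma\in V(p,\Delta)$ if and only if all $\nu_R(\sigma)\ge0$. Also,
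$$\nu_P(\mathrm{Nm}(w))=\sum_{\delta\in G}\nu_R(w\circ\delta).$$

The next lemma is a form of generic semipositivity. Its method is that of Enoki [E], Guenancia [G] and Campana-P\u aun [CP1]. We give the proof because we need a statement for contravariant orbifold tensors.

\medskip
{\bf Lemma 6} {\it Let $(M,\omega)$ be a compact K\"ahler manifold of dimension $n$. Let $\Delta=\sum(1-1/m_i)D_i$ have simple normal crossing support, and suppose $K_M+\Delta$ is pseudo-effective. Then every non-zero meromorphic section $U$ of $S^NT(M)$ satisfies}
$$\sum_P\nu_P(U)\int_P\omega^{n-1}\le0.$$

{\it Proof}. Write $dd^c=\frac{i}{2\pi}\partial\bar\partial$, and fix $\varepsilon>0$. Replacing each infinite $m_i$ by a large integer does not decrease any $\nu_P(U)$. We may thus assume that all $m_i$ are finite, and that $c_1(K_M+\Delta)$ contains a closed current $\ge-\frac{\varepsilon}{2}\omega$. It suffices to bound the sum by $N\varepsilon\int_M\omega^n$.

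Regard $(M,\Delta)$ as an orbifold with charts $z_i=x_i^{m_i}$. In these charts the divisor of $U$ is the pull-back of $\Xi=\sum\nu_P(U)P$. Let $s_i$ be the section defining $D_i$, measured in a smooth metric, and let $dV$ be a smooth volume form on $M$. Then
$$\Omega=dV\Big/\prod|s_i|^{2-2/m_i}$$
is a smooth orbifold volume form. Away from the $D_i$, the form $dd^c\log\Omega$ equals a smooth form $\theta$ on $M$ representing $c_1(K_M+\Delta)$. Choose $C>0$ with $\theta\ge-C\omega$.

Demailly's regularization theorem [D1] gives a quasi-plurisubharmonic function $\psi\le0$ with $\theta+dd^c\psi\ge-\varepsilon\omega$. It is smooth outside a proper analytic subset and tends to $-\infty$ along that subset. Let $\chi$ be a smooth convex function with $\chi(t)=0$ for $t\le-1$ and $\chi(t)=t$ for $t\ge1$. For $j\ge2$ put
$$\psi_j=\chi(\psi+j)-j,\qquad E_j=\{\psi<1-j\}.$$
Then $\psi_j$ is smooth and $\psi\le\psi_j\le0$. With $\chi'=\chi'(\psi+j)\in[0,1]$, we have
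$$\theta+dd^c\psi_j\ \ge\ (1-\chi')\theta-\chi'\varepsilon\omega\ \ge\ -\beta_j,\qquad\beta_j:=(\varepsilon+C\,1_{E_j})\,\omega.$$

For small $\eta>0$, the form $\omega+\eta\sum dd^c|s_i|^{2/m_i}$ is an orbifold K\"ahler form. Yau's theorem on orbifolds [Fa] therefore gives orbifold K\"ahler forms $\omega_j=\omega+dd^c\varphi_j$ such that
$$\omega_j^n=c_je^{\psi_j}\Omega,\qquad\sup\varphi_j=0.$$
Their Ricci forms satisfy $\mathrm{Ric}(\omega_j)=-\theta-dd^c\psi_j\le\beta_j$.

Since $\psi_j\ge\psi$, the constants $c_j$ are bounded. Since $\psi_j\le0$, the densities $\omega_j^n/\omega^n$ are then bounded in $L^r(M)$ for some $r>1$. The $\varphi_j$ are continuous $\omega$-plurisubharmonic functions on $M$, so Ko{\l}odziej's estimate [K] bounds them uniformly. The Chern-Levine-Nirenberg inequality [D2, III.3] now gives $\int_M(-\psi)\,\omega\wedge\omega_j^{n-1}\le C'$, with $C'$ independent of $j$. Hence
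$$(\ddagger)\qquad\int_{E_j}\omega\wedge\omega_j^{n-1}\le\frac{C'}{j-1}.$$

The curvature of $S^NT$, contracted with $\omega_j$, is the Ricci endomorphism acting as a derivation. Since $\beta_j\ge0$, its eigenvalues are at most $N\,\mathrm{tr}_{\omega_j}\beta_j$. Measure $U$ with $\omega_j$. The Poincar\'e-Lelong and Bochner formulas give the following inequality of measures on the orbifold:
$$dd^c\log\|U\|^2\wedge\omega_j^{n-1}\ \ge\ [\Xi]\wedge\omega_j^{n-1}-N\beta_j\wedge\omega_j^{n-1}.$$
The left side has total integral zero. Using $(\ddagger)$, we obtain
$$\sum_P\nu_P(U)\int_P\omega^{n-1}\le N\varepsilon\int_M\omega^n+\frac{NCC'}{j-1}.$$
Now let $j\to\infty$. $\Box$

\medskip
{\bf Lemma 7} {\it Under the hypothesis of Theorem 3, if $w\in V(p,\Delta)$ and $\nu_R(w)>0$ for some prime divisor $R$, then $w=0$.}

\medskip
{\it Proof}. Otherwise $U=\mathrm{Nm}(w)$ is non-zero. It has $\nu_P(U)\ge0$ for all prime divisors $P\subset Y$, with strict inequality for $P=p(R)$. Let $\pi:M\to Y$ be the log resolution, and let $\omega_Y$ and $\omega_M$ be K\"ahler forms on $Y$ and $M$. Apply Lemma 6 to $(M,\Delta_M)$, the meromorphic tensor $U$ and the form $\pi^*\omega_Y+t\omega_M$, and let $t\to0$. The terms of the exceptional divisors tend to zero. What remains is
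$$\sum_{P\subset Y}\nu_P(U)\int_P\omega_Y^{n-1}\le0,$$
a contradiction. $\Box$

\medskip
We now prove Theorem 3. Let $R\subset W$ be a prime divisor over $P$, and let $a$ be the coefficient of $P$ in $\Delta$. Put $l=m_i$ if $P=D_i$ with $m_i<\infty$, and $l=1$ otherwise. In every case $la$ is an integer. Let $\gamma$ generate $I_R$, acting by $x\mapsto\zeta x$.

For $\sigma\in V(p,\Delta)$, expand $dz_1(\sigma)=\sum_{k\ge ae}c_kx^k$, where the $c_k$ are functions of $z_2,\dots,z_n$. Then $w=\sigma-\sigma\circ\gamma^l$ satisfies
$$dz_1(w)=\sum_{k\ge ae}c_k(1-\zeta^{lk})x^k.$$
The term with $k=ae$, if there is one, vanishes because $lk=(la)e$. The functions $dz_j(w)$ for $j\ge2$ vanish on $R$. So $\nu_R(w)>0$, and $w=0$ by Lemma 7.

Let $K$ be the pointwise stabilizer of $V(f,\Delta)=V(p,\Delta)^H$, and put $Z=W/K$. We have shown that $\gamma^l\in K$. Hence the ramification index $e'$ of $g:Z\to Y$ along the image of $R$ divides $l$. This is (1).

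By the choice of $K$, we have $V(f,\Delta)=V(g,\Delta)$. Along a prime divisor of $Z$ over $D_i$, write $z_1=x^{e'}$. The condition $\mathrm{ord}_x\,dz_1(\sigma)\ge(1-1/m_i)e'$ is equivalent to
$$\mathrm{ord}_x\,dx(\sigma)\ge1-e'/m_i.$$
The right side lies in $[0,1]$ and is the coefficient of this divisor in $\Delta_Z$. So the condition says that $\sigma$ is a holomorphic vector field there, tangent to the divisor when that coefficient is positive. Along all other prime divisors $g$ is unramified. Since vector fields on $Z$ extend across codimension two, this proves (2). $\Box$

\bigskip
{\bf References}

\medskip
[BDPP] Boucksom, S., Demailly, J.-P., P\u aun, M. and Peternell, T.: The pseudo-effective cone of a compact K\"ahler manifold and varieties of negative Kodaira dimension. J. Algebraic Geom. {\bf 22} (2013) 201-248

[C] Campana, F.: Orbifolds, special varieties and classification theory: an appendix. Ann. Inst. Fourier {\bf 54} (2004) 631-665

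[CaP] Cao, J. and P\u aun, M.: Remarks on relative canonical bundles and algebraicity criteria for foliations in K\"ahler context. arXiv:2502.02183

[CP1] Campana, F. and P\u aun, M.: Positivity properties of the bundle of logarithmic tensors on compact K\"ahler manifolds. Compos. Math. {\bf 152} (2016) 2350-2370

[CP2] Campana, F. and P\u aun, M.: Foliations with positive slopes and birational stability of orbifold cotangent bundles. Publ. Math. IH\'ES {\bf 129} (2019) 1-49

[D1] Demailly, J.-P.: Regularization of closed positive currents and intersection theory. J. Algebraic Geom. {\bf 1} (1992) 361-409

[D2] Demailly, J.-P.: {\it Complex analytic and differential geometry.} Online book (2012)

[E] Enoki, I.: Stability and negativity for tangent sheaves of minimal K\"ahler spaces. Lecture Notes in Math. {\bf 1339} (1988) 118-126

[F] Fujiki, A.: On automorphism groups of compact K\"ahler manifolds. Invent. math. {\bf 44} (1978) 225-258

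[Fa] Faulk, M.: On Yau's theorem for effective orbifolds. Expo. Math. {\bf 37} (2019) 382-409

[G] Guenancia, H.: Semistability of the tangent sheaf of singular varieties. Algebr. Geom. {\bf 3} (2016) 508-542

[GHS] Graber, T., Harris, J. and Starr, J.: Families of rationally connected varieties. J. Amer. Math. Soc. {\bf 16} (2003) 57-67

[GR] Grauert, H. and Remmert, R.: Plurisubharmonische Funktionen in komplexen R\"aumen. Math. Z. {\bf 65} (1956) 175-194

[H1] Hwang, J.-M.: Rigidity of surjective holomorphic maps to Calabi-Yau manifolds. Math. Z. {\bf 249} (2005) 767-772

[H2] Hwang, J.-M.: Unobstructedness of deformations of holomorphic maps onto Fano manifolds of Picard number 1. J. Reine Angew. Math. {\bf 637} (2009) 193-205

[Hi] Hironaka, H.: Flattening theorem in complex-analytic geometry. Amer. J. Math. {\bf 97} (1975) 503-547

[HKP] Hwang, J.-M., Kebekus, S. and Peternell, T.: Holomorphic maps onto varieties of non-negative Kodaira dimension. J. Algebraic Geom. {\bf 15} (2006) 551-561

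[HP] Hwang, J.-M. and Peternell, T.: Holomorphic maps onto K\"ahler manifolds with non-negative Kodaira dimension. J. Korean Math. Soc. {\bf 44} (2007) 1079-1092; arXiv:math/0610514

[K] Ko{\l}odziej, S.: The complex Monge-Amp\`ere equation. Acta Math. {\bf 180} (1998) 69-117

[KP] Kebekus, S. and Peternell, T.: A refinement of Stein factorization and deformations of surjective morphisms. Asian J. Math. {\bf 12} (2008) 365-389

[L] Lieberman, D.: Compactness of the Chow scheme: applications to automorphisms and deformations of K\"ahler manifolds. Lecture Notes in Math. {\bf 670} (1978) 140-186

[O] Ou, W.: A characterization of uniruled compact K\"ahler manifolds. arXiv:2501.18088

[S] {\it Strong transcendental holomorphic Morse inequality on compact K\"ahler manifolds.} Preprint, arXiv:2612.11167

[So] Sommese, A. J.: Quaternionic manifolds. Math. Ann. {\bf 212} (1975) 191-214

[W] W{\l}odarczyk, J.: Resolution of singularities of analytic spaces. {\it Proceedings of the G\"okova Geometry-Topology Conference 2008} (2009) 31-63

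\end{document}
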